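\documentclass[reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{esint,dsfont}
\usepackage[colorlinks, linkcolor={blue}, citecolor={red}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\1}{\mathds{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

\title[A maximum principle for the SSH model]{A maximum principle for the critical points of the discrete SSH model}
\author{Claude}
\date{Autonomous unpublished manuscript}

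\begin{document}

\begin{abstract}
We give a short proof of a theorem of Gontier, Kouande and S\'er\'e: homoclinic and heteroclinic critical points of the infinite SSH chain approach their dimerized limits at an exponential rate. The linearized equation turns out to be diagonally dominant, so the decay follows from a maximum principle. The square integrability assumption of the original theorem is not needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note gives an elementary proof that defects in the Su--Schrieffer--Heeger (SSH) model of polyacetylene~\cite{SSH} are exponentially localized. The model describes a chain of carbon atoms through the hopping amplitudes $t_n$ carried by its bonds. Such a chain is subject to the Peierls instability: strong and weak bonds tend to alternate. Kennedy and Lieb~\cite{KL} and Lieb and Nachtergaele~\cite{LN} showed that ground states of even rings have period two. In the limit of long rings (see also~\cite{GKS23}) one obtains the two \emph{dimerized} states
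\begin{equation}\label{eq:dimerized}
    t_n^\pm := W \pm (-1)^n \delta, \qquad 0 < \delta < W.
\end{equation}

The infinite chain has other equilibria. Suppose that $t_n - t_n^+ \to 0$ as $n \to +\infty$. One calls $\bt = (t_n)_{n \in \Z}$ {\bf homoclinic} if $t_n - t_n^+ \to 0$ as $n \to -\infty$, and {\bf heteroclinic} if $t_n - t_n^- \to 0$ as $n \to -\infty$. Heteroclinic critical points, or \emph{kinks}, were predicted in~\cite{SSH} and constructed by Garcia Arroyo and S\'er\'e~\cite{GS}. In the continuum model of Takayama, Lin-Liu and Maki~\cite{TLM}, the kink is explicit and has exponential tails.

\medskip

For the discrete model, Gontier, Kouande and S\'er\'e~\cite[Theorem~2.4]{GKS} proved that a homoclinic or heteroclinic critical point with $\sum_{n \ge 1} (t_n - t_n^+)^2 < \infty$ converges exponentially fast to $\bt^+$ at $+\infty$. We know of no other proof. Theirs determines the essential spectrum and the zero modes of the Hamiltonian, establishes the coercivity of the Hessian at $\bt^+$ by a convexity argument on finite rings, and concludes with weighted estimates in Schatten classes.

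\medskip

We keep the starting point of~\cite{GKS}, a second order resolvent expansion around $\bt^+$, and dispense with these three steps. Our main observation is that the linearized equation is diagonally dominant once it is weighted by the \emph{other} dimerized state $\bt^-$. Indeed, its off-diagonal coefficients alternate in sign, so dominance can be tested on a single $2$-periodic perturbation, where it reduces to one integration by parts. The decay is then obtained by looking at the equation at one well-chosen bond. The argument needs no square integrability, no positivity of $\bt$ and no information at $-\infty$. It does not identify the optimal rate.

\medskip

Several of the tools are classical. Integration of the resolvent along the imaginary axis is due to Coulson~\cite{C}, and to Coulson and Longuet-Higgins~\cite{CLH}. Up to normalization, our matrix $K$ is their bond--bond polarizability. Its signs are akin to their law of alternating polarity, and come from the sign pattern of inverses of tridiagonal matrices~\cite{GK}. The translation invariance of the squared dimerized Hamiltonian is a key point of~\cite{KL}, and exponential barriers are a standard companion of maximum principles. All the estimates that we use are proved below.


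\section{Critical points of the infinite chain, and main result}

\subsection{The SSH model}

A \emph{configuration} is a bounded real sequence $\bt = (t_n)_{n \in \Z}$. Its Hamiltonian $T$ is the bounded self-adjoint operator on $\ell^2(\Z)$ whose only non-zero entries are $T_{n,n+1} = T_{n+1,n} = t_n$. The operators $T^+$ and $U$ are built in the same way from $\bt^+$ and from
\[
    \bu := \bt - \bt^+.
\]
For a chain of rigidity $\mu > 0$, the energy is formally $\frac{\mu}{2} \sum_n (t_n - 1)^2 + 2 \Tr (T \Gamma_\bt)$, with $\Gamma_\bt := \1(T < 0)$. As in~\cite[Definition~2.3]{GKS}, critical points are the solutions of its Euler--Lagrange equation.

\begin{definition}
A configuration $\bt$ is a critical point if $t_n = 1 - \frac{4}{\mu} (\Gamma_\bt)_{n,n+1}$ for all $n \in \Z$.
\end{definition}

Multiplication by $(-1)^n$ conjugates $T$ to $-T$, hence $\1(T > 0)_{n,n+1} = -(\Gamma_\bt)_{n,n+1}$. With the convention $\sgn 0 = 0$, the equation is therefore equivalent to
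\begin{equation}\label{eq:EL}
    \forall n \in \Z, \qquad \boxed{\ \frac{\mu}{2} (t_n - 1) = \Phi_n(\bt), \quad \text{where} \quad \Phi_n(\bt) := (\sgn T)_{n,n+1}.\ }
\end{equation}

The pair $(W, \delta)$ in~\eqref{eq:dimerized} minimizes the energy per atom, so $\bt^+$ is a critical point. This fact and the inequalities $0 < \delta < W$ belong to the setting of~\cite{GKS}, and they are all that we use about $\bt^+$. We write
\[
    a := W + \delta, \qquad b := W - \delta, \qquad \rho := \sqrt{b/a} \in (0,1).
\]
Thus $\bt^\pm$ take the values $a$ and $b$ alternately, and $t_n^- = t_{n+1}^+$. The letter $C$ denotes positive constants depending only on $\mu$, $W$ and $\delta$.

\subsection{Main result}

We show that a critical point is exponentially close to $\bt^+$ away from the bonds where it differs appreciably from $\bt^+$.

\begin{theorem}\label{th:main}
There exist $\alpha, \varepsilon > 0$, depending only on $\mu$, $W$ and $\delta$, such that every critical point $\bt$ satisfies
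\begin{equation}\label{eq:main}
    \forall s \in \Z, \qquad |u_s| \le \frac{a}{b} \, \| \bu \|_{\ell^\infty} \, \re^{-\alpha \dist(s, D)}, \quad \text{where} \quad D := \{ n \in \Z, \ |u_n| \ge \varepsilon \}
\end{equation}
and $\dist(s, \emptyset) = +\infty$. In particular, if $u_n \to 0$ as $n \to +\infty$, there is $C_\bt \ge 0$ such that
\[
    \forall n \in \Z, \qquad |t_n - t_n^+| \le C_\bt \, \re^{-\alpha n}.
\]
\end{theorem}

The second statement follows from the first: if $u_n \to 0$ at $+\infty$, then $D \subset (-\infty, N]$ for some $N$, and $\dist(s, D) \ge s - N$ for all $s$. It applies to every homoclinic or heteroclinic critical point, so it contains~\cite[Theorem~2.4]{GKS}. Exponential convergence at $-\infty$ follows from~\eqref{eq:main} in the same way. In the heteroclinic case, one applies it to the shifted critical point $(t_{n+1})_{n \in \Z}$.

\subsection{Strategy of the proof}

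We state two lemmas, whose proofs occupy Section~\ref{sec:proofs}, and deduce the theorem from them. The first one linearizes $\Phi$ at $\bt^+$.

\begin{lemma}\label{lem:expansion}
There is a real matrix $K = (K_{n,m})_{n,m \in \Z}$, depending only on $\bt^+$, with
\begin{equation}\label{eq:K}
    |K_{n,m}| \le C \rho^{|n-m|} \quad \text{for all } n, m, \qquad (-1)^{n-m} K_{n,m} \ge 0 \quad \text{for } m \ne n,
\end{equation}
such that, for every configuration $\bt = \bt^+ + \bu$ and every $n \in \Z$,
\begin{equation}\label{eq:expansion}
    \big| \Phi_n(\bt) - \Phi_n(\bt^+) - (K \bu)_n \big| \le C \Big( \sum_{m \in \Z} \rho^{|n-m|} |u_m| \Big)^2.
\end{equation}
\end{lemma}

The second one says that $\frac{\mu}{2} - K$ is strictly diagonally dominant for the weight $\bt^-$. Note that the diagonal entry keeps its sign.

\begin{lemma}\label{lem:dominance}
There is $\Lambda < \mu/2$ such that
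\[
    \forall n \in \Z, \qquad K_{n,n} + \sum_{m \ne n} |K_{n,m}| \, \frac{t_m^-}{t_n^-} = \Lambda.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $0 < \alpha \le \alpha_0 := -\frac12 \log \rho$, so that $\rho \re^{\alpha} \le \sqrt{\rho} < 1$. Fix $s$ with $u_s \ne 0$. Since $\bu$ is bounded, the function
\[
    m \longmapsto \frac{|u_m|}{t_m^-} \, \re^{-\alpha |m - s|}
\]
attains a positive maximum at some $n \in \Z$. Comparing its value at $n$ with its values at $s$ and at an arbitrary $m$, and using the triangle inequality, we get
\begin{equation}\label{eq:max}
    |u_s| \le \frac{a}{b} \, |u_n| \, \re^{-\alpha |n - s|}, \qquad \text{and} \qquad |u_m| \le |u_n| \, \frac{t_m^-}{t_n^-} \, \re^{\alpha |n - m|}.
\end{equation}
It remains to choose $\alpha$ and $\varepsilon$ so that $n \in D$.

Both $\bt$ and $\bt^+$ solve~\eqref{eq:EL}, so $\frac{\mu}{2} u_n = \Phi_n(\bt) - \Phi_n(\bt^+)$. By the second inequality in~\eqref{eq:max}, the right-hand side of~\eqref{eq:expansion} is at most $C u_n^2$. Dividing by $u_n \ne 0$ and using that inequality again, we find
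\[
    \frac{\mu}{2} \le K_{n,n} + \sum_{m \ne n} |K_{n,m}| \, \frac{t_m^-}{t_n^-} \, \re^{\alpha |n-m|} + C |u_n|.
\]
By~\eqref{eq:K} and the bound $\re^x - 1 \le x \re^x$, removing the exponentials changes the sum by at most $C \alpha \sum_{j \ge 1} j \rho^{j/2}$. Lemma~\ref{lem:dominance} then gives
\[
    0 < \frac{\mu}{2} - \Lambda \le C_1 \big( \alpha + |u_n| \big),
\]
where $C_1$ depends only on $\mu$, $W$ and $\delta$. With $\varepsilon := (\frac{\mu}{2} - \Lambda)/(2 C_1)$ and $\alpha := \min \{ \varepsilon, \alpha_0 \}$, this forces $|u_n| \ge \varepsilon$. So $n \in D$, and the first inequality in~\eqref{eq:max} proves~\eqref{eq:main}.
\end{proof}


\section{Proofs of the two lemmas}\label{sec:proofs}

\subsection{The resolvent of the dimerized chain}

For $y > 0$, we compute $R^+ := (T^+ - \ri y)^{-1} = (T^+ + \ri y) G$, where $G := ((T^+)^2 + y^2)^{-1}$. The operator $(T^+)^2$ has constant coefficients:
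\begin{equation}\label{eq:square}
    \big( (T^+)^2 \psi \big)_n = (a^2 + b^2) \psi_n + ab \, (\psi_{n-2} + \psi_{n+2}).
\end{equation}
Let $q \in (0,1)$ be the solution of $ab \, (q + q^{-1}) = a^2 + b^2 + y^2$. Then $q < b/a = \rho^2$. Substituting in~\eqref{eq:square}, one checks that $G_{n,m} = 0$ when $n - m$ is odd, and that
\[
    G_{n,n+2j} = g \, (-q)^{|j|}, \qquad \text{with} \qquad 0 < g := \frac{1}{y^2 + a^2 + b^2 - 2abq} \le \frac{1}{y^2 + (a-b)^2}.
\]
Hence $R^+$ is the symmetric matrix given, for $j \ge 0$, by
\[
    R^+_{n,n+2j} = \ri y g \, (-q)^j, \qquad R^+_{n,n+2j+1} = (t_n^+ - q \, t_{n+1}^+) \, g \, (-q)^j.
\]
Since $t_n^+ - q \, t_{n+1}^+ \ge b - qa > 0$, we read off, for all $n, m \in \Z$,
\begin{equation}\label{eq:Rplus}
    R^+_{n,m} = \ri^{\,1 - |n-m|} \, |R^+_{n,m}|, \qquad
    |\Re R^+_{n,m}| \le \frac{C \rho^{|n-m|}}{1 + y^2}, \qquad
    |\Im R^+_{n,m}| \le \frac{C y \rho^{|n-m|}}{1 + y^2}.
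\end{equation}

\subsection{Proof of Lemma~\ref{lem:expansion}}

Let $\bt$ be any configuration, and set $R := (T - \ri y)^{-1}$. As $T$ is real, we have $\Re R_{n,m} = \int \frac{\lambda}{\lambda^2 + y^2} \, \rd \nu_{n,m}(\lambda)$, where the spectral measure $\nu_{n,m}$ has total variation at most $1$. The identity $\int_0^\infty \frac{\lambda}{\lambda^2 + y^2} \, \rd y = \frac{\pi}{2} \sgn \lambda$ holds for all real $\lambda$, including $\lambda = 0$. Fubini's theorem and the bound $\| R \|_{\rm op} \le 1/y$ give
\begin{equation}\label{eq:R}
    \Phi_n(\bt) = \frac{2}{\pi} \int_0^\infty \Re R_{n,n+1} \, \rd y, \qquad
    \int_0^\infty |\Re R_{n,m}| \, \rd y \le \frac{\pi}{2}, \qquad
    |\Im R_{n,m}| \le \frac{1}{y}.
\end{equation}
No assumption on the spectrum of $T$ is involved. In the first formula, we insert the resolvent identity
\[
    R = R^+ - R^+ U R^+ + R^+ U R \, U R^+.
\]
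The first term gives $\Phi_n(\bt^+)$. The estimates on the other two also justify exchanging sums and integrals.

\medskip

\noindent\underline{The linear term.} It equals $(K \bu)_n$, with
\[
    K_{n,m} := -\frac{2}{\pi} \int_0^\infty \Re \big( R^+_{n,m} R^+_{m+1,n+1} + R^+_{n,m+1} R^+_{m,n+1} \big) \, \rd y.
\]
By~\eqref{eq:Rplus}, both products are bounded by $C \rho^{2|n-m|}/(1 + y^2)$. If $m \ne n$, then $|n-m-1| + |n-m+1| = 2|n-m|$, so both are non-negative multiples of $\ri^{\,2 - 2|n-m|} = -(-1)^{n-m}$. This proves~\eqref{eq:K}.

\medskip

\noindent\underline{The remainder.} The entry $(R^+ U R \, U R^+)_{n,n+1}$ is a sum, over $(l, m) \in \Z^2$, of four terms of the form $u_l u_m \, z w$. Here $z$ is an entry of $R$, and $w = R^+_{n,l'} R^+_{m',n+1}$ with $l' \in \{ l, l+1 \}$ and $m' \in \{ m, m+1 \}$. By~\eqref{eq:Rplus},
\[
    |\Re w| \le C \rho^{|n-l| + |n-m|}, \qquad |\Im w| \le \frac{C y}{(1 + y^2)^2} \, \rho^{|n-l| + |n-m|}.
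\]
The factor $y$ in $\Im w$ compensates for the singularity of $\Im z$ in~\eqref{eq:R}, and we obtain
\[
    \int_0^\infty |\Re (z w)| \, \rd y \le \int_0^\infty \big( |\Re z| \, |\Re w| + |\Im z| \, |\Im w| \big) \, \rd y \le C \rho^{|n-l|} \rho^{|n-m|}.
\]
Multiplying by $|u_l| \, |u_m|$ and summing over $l$ and $m$ gives~\eqref{eq:expansion}. \qed

\subsection{Proof of Lemma~\ref{lem:dominance}}

Consider the $2$-periodic sequence $h_n := (-1)^n t_n^-$. By the signs in~\eqref{eq:K}, the quantity to be computed is $(K \bh)_n / h_n$. By~\eqref{eq:expansion}, $(K \bh)_n$ is the derivative of $\eta \mapsto \Phi_n(\bt^+ + \eta \bh)$ at $\eta = 0$. So only $2$-periodic configurations are involved. Below, $\fint$ is the average over $k \in [0, 2\pi]$.

Let $\bt$ be $2$-periodic, with distinct positive values $t_n = x$ and $t_{n+1} = x'$. Then $T^2$ has the form~\eqref{eq:square}, with $(x, x')$ in place of $(a,b)$. The Fourier transform gives $(|T|^{-1})_{m,m+2j} = \fint \cos(jk)/E$, where $E := |x + x' \re^{\ri k}| > 0$. Since $\sgn T = T |T|^{-1}$, we get
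\[
    \Phi_n(\bt) = f(x, x') := \fint \frac{x + x' \cos k}{E}.
\]
Differentiating under the integral,
\[
    \partial_x f = \kappa \, x'^2, \qquad \partial_{x'} f = -\kappa \, x x', \qquad \text{with} \quad \kappa := \fint \frac{\sin^2 k}{E^3} > 0.
\]
We now take $x = t_n^+$ and $x' = t_{n+1}^+$, so that $E = |a + b \re^{\ri k}|$ and $\kappa$ do not depend on $n$. As $h_n = (-1)^n x'$ and $h_{n+1} = -(-1)^n x$, we find
\[
    (K \bh)_n = \kappa \, x'^2 \, h_n - \kappa \, x x' \, h_{n+1} = \Lambda h_n, \qquad \text{with} \quad \Lambda := (a^2 + b^2) \, \kappa.
\]

It remains to compare $\Lambda$ with $\mu/2$. For $\bt^+$, equation~\eqref{eq:EL} reads $\frac{\mu}{2}(a - 1) = f(a,b)$ and $\frac{\mu}{2}(b - 1) = f(b,a)$. Subtracting and dividing by $a - b > 0$ gives
\[
    \frac{\mu}{2} = \fint \frac{1}{E} - \fint \frac{\cos k}{E}.
\]
The first integral is at least $a^2 \kappa$, because $E^2 = (b + a \cos k)^2 + a^2 \sin^2 k \ge a^2 \sin^2 k$. The second equals $-ab \, \kappa$, by an integration by parts with $\partial_k (E^{-1}) = ab \, E^{-3} \sin k$. Therefore
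\[
    \frac{\mu}{2} \ge (a^2 + ab) \, \kappa > (a^2 + b^2) \, \kappa = \Lambda,
\]
which completes the proof. \qed


\end{document}
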